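\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sg}{\sqrt{-\gamma}}
\newcommand{\bs}{\mathfrak{b}_s}

\title{Maximal asymptotic symmetry algebras and their canonical charges in four dimensional conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest asymptotic symmetry algebras that four dimensional conformal gravity admits at a timelike boundary without symplectic flux. Such an algebra depends on at most three functions on the sphere. For algebraic boundary conditions, the algebras that reach this bound are exactly the semidirect sums of all vector fields on the sphere with densities of an arbitrary real weight. We realise each of them with charges that are finite, integrable, conserved and non-trivial, while the first subleading term of the Fefferman-Graham expansion is allowed to be non-zero. One member of the family is the generalised BMS algebra, and another is realised with a central extension. The boundary conditions admit Mannheim-Kazanas-Riegert and Kerr-AdS black holes, and the results also hold in Einstein gravity.
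\end{abstract}

\section{Content}

We ask how large the asymptotic symmetry algebra (ASA) of conformal gravity (CG) can be if its charges are to be conserved at a timelike boundary $\I=\mathbb R\times S^2$. Sections two and three review earlier work and fix the theory. In sections four and five we compute the canonical charges with both leading terms of the Fefferman-Graham expansion left free. The result bounds the ASA by three functions on $S^2$. In section six we prove that algebraic boundary conditions can reach the bound only with one of the algebras
\begin{equation}
\bs=\Big\{\,\xi=\big(f(x)+s\,t\,\partial_AY^A(x)\big)\,\partial_t+Y^A(x)\,\partial_A\,\Big\},\qquad s\in\mathbb R, \label{bs}
\end{equation}
where $f$ and $Y$ are an arbitrary smooth function and vector field on $S^2$. In section seven we construct, for every $s$, boundary conditions whose ASA is $\bs$, and we compute the algebra of the charges. Section eight gives the solutions that complete this proof, among them the Mannheim-Kazanas-Riegert (MKR) black holes. Section nine contains the conclusion and outlook.

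\section{Motivation}

Maldacena showed that removing the linear term $\gamma^{(1)}$ from the expansion of the metric is the boundary condition that selects the Einstein solutions of CG \cite{Maldacena}. Grumiller, Irakleidou, Lovrekovic and McNees kept this term as a second source, and fixed it together with the boundary metric $\gamma^{(0)}$ up to Weyl rescalings \cite{GILM}. We call these the Dirichlet conditions. Their canonical charges were shown to be finite and conserved in \cite{ILP,Lovrekovic}. The ASA consists of the conformal Killing vectors that preserve the traceless part of $\gamma^{(1)}$, so it has at most ten dimensions. Lovrekovic gave examples with non-trivial $\gamma^{(1)}$ of dimension three and four \cite{Lovrekovic}, the latter being the MKR solution \cite{MKR}. In the later classification by Irakleidou and Lovrekovic the largest such algebra has dimension five \cite{IL}.

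Larger algebras need a fluctuating boundary metric, a possibility studied in Einstein gravity by Comp\`ere and Marolf \cite{CM}. The closest earlier result is due to Comp\`ere, Fiorucci and Ruzziconi. Their $\Lambda$-BMS$_4$ algebroid depends on three functions on the sphere, but its charges are neither integrable nor conserved \cite{CFR1,CFR2}. When they set the flux to zero, only time translations and area preserving diffeomorphisms survive, and Kerr-AdS is excluded \cite{CFR1}. A chiral infinite dimensional algebra was found for locally AdS$_4$ metrics in \cite{GS}. Wald and Wang recently studied flux-free conditions that need no preferred frame, and found no asymptotic symmetries except in the standard case \cite{WW}. BMS charges have also been extracted from AdS$_4$ in the flat limit \cite{LWY}. To our knowledge, neither the generalised BMS algebra nor any other $\bs$ has been realised with conserved charges at a four dimensional AdS boundary.

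The algebras themselves are known from null surfaces. The generalised BMS algebra of Campiglia and Laddha \cite{CL} is $\mathfrak b_{1/2}$. Grumiller, P\'erez, Sheikh-Jabbari, Troncoso and Zwikel obtained the family $\bs$ at horizons, with their spin equal to $2s$ \cite{GPSTZ}. We borrow from them the idea of making the lapse a power of a charge density. The parametrisation of the boundary metric that we use comes from the study of Carrollian fluids \cite{CMPPS}. In two boundary dimensions, BMS generators were built nonlinearly from a conformal stress tensor in \cite{RTT}.

\section{Conformal gravity}

The action is
\begin{equation}
I_{CG}=\int d^4x\,\mathcal L,\qquad \mathcal L=\alpha_{CG}\sqrt{-g}\,C^{\mu\nu\alpha\beta}C_{\mu\nu\alpha\beta},
\end{equation}
and its solutions are the metrics with vanishing Bach tensor. We set $\alpha_{CG}=1/4$; any other value multiplies the charges by $4\alpha_{CG}$. The sphere has $R_{1212}>0$, and we write $Z_{\mu\nu\alpha}=\nabla^\beta C_{\mu\nu\alpha\beta}$. The symplectic potential and the Noether charge of Iyer and Wald \cite{IW} are
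\begin{align}
\theta^\mu(\delta)&=\sqrt{-g}\,\big(C^{\mu\nu\alpha\beta}\nabla_\beta\delta g_{\nu\alpha}-Z^{\mu\nu\alpha}\delta g_{\nu\alpha}\big),\label{theta}\\
Q_\xi^{\mu\nu}&=-\sqrt{-g}\,\big(C^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta+2Z^{\mu\nu\alpha}\xi_\alpha\big).\label{Q}
\end{align}
Let $\varpi^\mu(\delta_1,\delta_2)=\delta_1\theta^\mu(\delta_2)-\delta_2\theta^\mu(\delta_1)$. On solutions, for variations that solve the linearised equations and keep $\xi$ fixed, one has \cite{IW}
\begin{align}
\theta^\mu(\pounds_\xi)-\xi^\mu\mathcal L&=\partial_\nu Q_\xi^{\mu\nu},\label{noether}\\
\varpi^\mu(\delta,\pounds_\xi)&=\partial_\nu\big(\delta Q_\xi^{\mu\nu}+\xi^\mu\theta^\nu(\delta)-\xi^\nu\theta^\mu(\delta)\big).\label{fund}
\end{align}

The potential vanishes for $\delta g=2\sigma g$, because $C$ and $Z$ are traceless \cite{JP}. It is also invariant under $g\to e^{2\sigma}g$, $\delta g\to e^{2\sigma}\delta g$. Indeed $Z_{\mu\nu\alpha}$ changes by $C_{\mu\nu\alpha\beta}\nabla^\beta\sigma$, so each of the two contractions in (\ref{theta}) acquires the term $C^{\mu\nu\alpha\beta}\delta g_{\nu\alpha}\nabla_\beta\sigma$, and these cancel. Hence $\varpi^\mu$ depends only on the conformal class of the metric and annihilates Weyl rescalings.

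\section{Hamiltonian analysis of conformal gravity}

Near the boundary $\I=\{\rho=0\}$ we take, as in \cite{GILM,Lovrekovic},
\begin{equation}
ds^2=\frac{e^{2\omega}}{\rho^2}\,\bar g,\qquad \bar g=d\rho^2+\gamma_{ij}dx^idx^j,\qquad \gamma_{ij}=\gamma^{(0)}_{ij}+\rho\,\gamma^{(1)}_{ij}+\dots\label{FG}
\end{equation}
The factor $\omega$ is arbitrary and absorbs the AdS length. The metric $\gamma_{ij}$ is Lorentzian and smooth up to $\rho=0$, and none of its coefficients is fixed yet. By the previous section we may compute with $\bar g$, so everything below is finite at $\I$.

The coordinates on $\I$ are $x^i=(t,x^A)$, and a cut is a sphere of constant $t$. We use charts on $S^2$ in which the round area form is $d^2x$, so that $\partial_AY^A$ is a globally defined divergence. Let $D$ be the connection of $\gamma$, and define
\begin{equation}
K_{ij}=\tfrac12\partial_\rho\gamma_{ij},\qquad \kappa^i{}_j=K^i{}_j-\tfrac13\delta^i_j\,\tr K,\qquad E_{ij}=C_{\rho i\rho j},\qquad B_{ijk}=C_{\rho ijk}.
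\end{equation}
At the boundary $2\kappa$ is the traceless part of $\gamma^{(1)}$. The tensors $E$ and $B$ are traceless, $B_{ijk}=-B_{ikj}$ and $B_{[ijk]}=0$. The two responses are
\begin{equation}
P_{ij}=2E_{ij},\qquad T_{ij}=2\big[(EK)_{ij}+Z_{\rho ij}+D^kB_{jik}\big],\label{TP}
\end{equation}
where $(EK)_{ij}=E_{ik}K^k{}_j$. For the examples we need $T$ explicitly. The Christoffel symbols with an index $\rho$ are $\Gamma^\rho_{ij}=-K_{ij}$ and $\Gamma^i_{\rho j}=K^i{}_j$, and tracelessness gives $C_{ijkl}=\gamma_{il}E_{jk}+\gamma_{jk}E_{il}-\gamma_{ik}E_{jl}-\gamma_{jl}E_{ik}$. Expanding $Z_{\rho ij}$ with these,
\begin{equation}
T_{ij}=2\big[-\nabla_\rho E_{ij}+2D^kB_{(ij)k}+3(EK)_{ij}+(KE)_{ij}-2E_{ij}\,\tr K-\gamma_{ij}\,\tr(EK)\big].\label{Texp}
\end{equation}

Under $\bar g\to e^{2\sigma}\bar g$, with the index $\rho$ referring to the unit normal and overall powers of $e^\sigma$ omitted,
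\begin{gather}
K_{ij}\to K_{ij}+\gamma_{ij}\partial_\rho\sigma,\qquad D^kB_{jik}\to D^kB_{jik}-B_{ijk}D^k\sigma,\nonumber\\
Z_{\rho ij}\to Z_{\rho ij}+B_{ijk}D^k\sigma-E_{ij}\partial_\rho\sigma .
\end{gather}
The derivatives of $\sigma$ cancel in (\ref{TP}). The boundary data $(\gamma_{ij},\kappa^i{}_j,P^i{}_j,T^i{}_j)$ are therefore conformally covariant, with weights $(2,-1,-2,-3)$. From now on these symbols denote values on $\I$.

We next pull back the symplectic potential. For $\delta\bar g_{ij}=h_{ij}$ we have
\begin{equation}
\nabla_\rho h_{ij}=2\delta K_{ij}-(Kh+hK)_{ij},\qquad \nabla_kh_{i\rho}=-(hK)_{ik},\qquad \nabla_kh_{ij}=D_kh_{ij},
\end{equation}
and (\ref{theta}) becomes
\begin{equation}
\theta^\rho=\sg\,\big[-2E^{ij}\delta K_{ij}+(EK)^{ij}h_{ij}+B^{ijk}D_kh_{ij}-Z^{\rho ij}h_{ij}\big].
\end{equation}
We substitute $E^{ij}\delta K_{ij}=E^i{}_j\delta\kappa^j{}_i+(EK)^{ij}h_{ij}$ and apply the Leibniz rule to the third term. This gives
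\begin{equation}
-\theta^\rho=\vartheta+\partial_k\chi^k,\qquad \vartheta=\sg\,\big(\tfrac12T^{ij}\delta\gamma_{ij}+P^i{}_j\delta\kappa^j{}_i\big),\qquad \chi^k=-\sg\,B^{ijk}\delta\gamma_{ij}.\label{split}
\end{equation}
Equation (\ref{Texp}) shows that $\tr T=\tr(P\kappa)$. It follows that $\vartheta$, like $\chi^k$, is Weyl invariant and vanishes on Weyl variations.

On shell, the variation of the action between two slices $\Sigma$ of constant $t$ is $\int_\I\vartheta$ plus the difference of the endpoint terms $\int_\Sigma\theta^t+\oint\chi^t$, where $\oint$ is the integral over the cut $\partial\Sigma$. The symplectic form is accordingly \cite{CM,HW}
\begin{equation}
\Omega(\delta_1,\delta_2)=\int_\Sigma\varpi^t(\delta_1,\delta_2)+\oint\big(\delta_1\chi^t(\delta_2)-\delta_2\chi^t(\delta_1)\big),\label{Omega}
\end{equation}
and its flux through $\I$ is given by $\delta\vartheta$. The corner term vanishes for the Dirichlet conditions, but it is needed here.

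\section{Canonical charges}

The gauge transformations that keep the form (\ref{FG}) are Weyl rescalings, which $\Omega$ annihilates, and vector fields with $\xi^\rho|_\I=0$ and $\gamma_{ij}\partial_\rho\xi^j+\partial_i\xi^\rho=0$. The latter satisfy $\partial_\rho\xi^i|_\I=0$, and they act on the boundary data by the Lie derivative up to a Weyl rescaling. Every vector field on $\I$ arises in this way, by extending it independently of $\rho$. We cut the extension off in the interior, so that only $\I$ contributes to the charge.

For such a vector field $\nabla_\rho\xi_j-\nabla_j\xi_\rho=2K_{jk}\xi^k$ on $\I$, and
\begin{align}
Q_\xi^{\rho i}&=-\sg\,\big[2(EK)^{ik}\xi_k+B^{ijk}D_j\xi_k+2Z^{\rho ik}\xi_k\big],\\
\chi^i(\pounds_\xi)&=-\sg\,\big(B^{jki}+B^{kji}\big)D_j\xi_k .
\end{align}
The cyclic identity gives $B^{ijk}+B^{jki}+B^{kji}=2B^{kji}$. Adding the two lines we obtain
\begin{equation}
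Q_\xi^{\rho i}+\chi^i(\pounds_\xi)=-\sg\,T^i{}_j\xi^j-2\partial_j\big(\sg\,B^{kji}\xi_k\big).\label{key}
\end{equation}
The last term is identically conserved and integrates to zero on a cut. Together with (\ref{split}), the $\rho$ component of (\ref{noether}) now gives the Ward identity
\begin{equation}
\vartheta(\pounds_\xi)=\partial_i\big(\sg\,T^i{}_j\xi^j\big)\label{ward}
\end{equation}
for every $\xi$ on $\I$. Its terms with $D_i\xi_j$ imply $T^{[ij]}=(P\kappa-\kappa P)^{ij}$.

By (\ref{fund}) and (\ref{split}), the bulk part of $\Omega(\delta,\pounds_\xi)$ is
\begin{equation}
\oint\big(\delta Q_\xi^{\rho t}-\xi^t\theta^\rho\big)=\oint\big(\delta Q_\xi^{\rho t}+\xi^t\vartheta+\xi^t\partial_k\chi^k\big).
\end{equation}
The corner part is $\oint[\delta\chi^t(\pounds_\xi)-\pounds_\xi\chi^t(\delta)]$. For any vector density $j^i$ one has $\oint\pounds_\xi j^t=\oint\xi^t\partial_kj^k$, so the terms with $\partial_k\chi^k$ cancel. With (\ref{key}) we arrive at
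\begin{equation}
\Omega(\delta,\pounds_\xi)=\oint\Big[-\xi^j\,\delta\big(\sg\,T^t{}_j\big)+\xi^t\,\vartheta(\delta)\Big].\label{charge}
\end{equation}
This formula holds before any boundary condition is imposed.

We call a boundary condition \emph{conservative} if $\vartheta=\delta\ell$ on the solutions that obey it, for a density $\ell$ built pointwise from the boundary data. Then $I_{CG}-\int_\I\ell$ has a well defined variational principle and the flux vanishes. If $\xi$ is field independent and preserves the boundary condition, (\ref{charge}) is the variation of
\begin{equation}
H_\xi=\oint\big(\xi^t\ell-\sg\,T^t{}_j\xi^j\big).\label{H}
\end{equation}
By (\ref{ward}), the change of $H_\xi$ between two cuts is the integral of $\Delta_\xi=\partial_i(\xi^i\ell)-\vartheta(\pounds_\xi)$. Write $\delta_\xi$ for the action of $\xi$ on the solutions. Since $\vartheta$ is covariant, $\partial_i(\xi^i\vartheta(\delta))=\delta_\xi\vartheta(\delta)$, and so $\delta\Delta_\xi=\delta_\xi\delta\ell-\delta\delta_\xi\ell=0$. Thus $H_\xi$ is conserved, once we subtract its value on a reference solution in each connected component of the phase space.

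\emph{For every conservative boundary condition the charges are finite, integrable and conserved, and they depend on $\xi$ only through its restriction to one cut.}

The Dirichlet conditions are the case $\ell=0$, which recovers the corresponding statements of \cite{ILP,Lovrekovic}. In that case $j^i=-\sg\,T^i{}_j\xi^j$ is conserved, and $\{H_\xi,H_\eta\}:=\delta_\eta H_\xi=H_{[\xi,\eta]}+\oint\pounds_\eta j^t=H_{[\xi,\eta]}$. This proves the absence of a central term, which was assumed in \cite{ILP}.

\section{Asymptotic Symmetry Algebra}

Let $\mathfrak g$ be the algebra of vector fields on $\I$ that preserve a conservative boundary condition. An element is trivial if $\delta H_\xi=0$ on the whole phase space, and the ASA is the quotient of $\mathfrak g$ by the trivial elements. By the previous section, an element that vanishes on one cut is trivial. As a vector space, the ASA is therefore a subquotient of the space of sections of $T\I$ over a cut. In this sense it depends on at most three functions on $S^2$.

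We call the ASA \emph{maximal} if it is this whole space. More precisely, for every cut each section must be the restriction of an element of $\mathfrak g$, and an element may be trivial only if its restriction vanishes. Since (\ref{charge}) holds separately at each solution, field dependent parameters can then add no further generators.

We call a boundary condition \emph{algebraic} if it requires the data $(\gamma,\kappa,P,T)$ to lie in a Weyl invariant embedded submanifold $L$ of the bundle of such tensors over $\I$. Its symmetries are the vector fields whose local flows preserve $L$. The Dirichlet conditions are of this type, and so are those of the next section.

\emph{If an algebraic conservative boundary condition has a maximal ASA, then in suitable coordinates the ASA is the algebra $\bs$ of (\ref{bs}), for some real $s$.}

To prove this, note first that an element of $\mathfrak g$ that vanishes on one cut is trivial, and so by maximality vanishes on all cuts. Hence the ASA is $\mathfrak g$ itself, and $\mathfrak g$ contains no non-zero field of compact support.

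The fields in $\mathfrak g$ span every tangent space, so their flows carry any fibre of $L$ onto any other. Fix one frame at one point. Let $\mathcal F$ be the set of all frames, at all points, in which the fibre of $L$ has the same components as in the fixed frame. Composing the flows of three independent symmetries gives smooth local sections of $\mathcal F$. Thus $\mathcal F$ is a principal bundle, whose group $G\subset GL(3,\mathbb R)$ is the stabiliser of a fibre of $L$. This group is closed, because the fibre is locally closed. As $\I$ is simply connected, we may pass to a component of $\mathcal F$ and take $G$ connected. A vector field belongs to $\mathfrak g$ exactly when its flow preserves $\mathcal F$.

Let $\mathfrak k$ be the Lie algebra of $G$, acting on a tangent space $T_p\I$, and let $\Pi$ be the plane tangent to the cut through $p$. If $\xi\in\mathfrak g$ vanishes at $p$, its derivative at $p$ lies in $\mathfrak k$. The restriction of $\xi$ to the cut is otherwise arbitrary, so
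\begin{equation}
\mathfrak k\longrightarrow \mathrm{Hom}(\Pi,T_p\I)\quad\text{is onto.}\label{onto}
\end{equation}
In particular $\dim\mathfrak k\geq6$. Moreover $\mathfrak k$ preserves no line in $\Pi$, and it preserves no plane, because every plane contains a non-zero vector of $\Pi$.

Suppose that $\mathfrak k$ acts irreducibly. It is then reductive, its centre consists of scalars, and its semisimple part has dimension at least five. A semisimple subalgebra of $\mathfrak{sl}(3,\mathbb R)$ has dimension three or eight, so $\mathfrak k\supset\mathfrak{sl}(3,\mathbb R)$. Then every vector field that preserves a certain volume form preserves $\mathcal F$. Some of these have compact support, which is a contradiction.

Therefore $\mathfrak k$ preserves a line transverse to $\Pi$. The line is unique, since two would span an invariant plane. In a basis adapted to this line and to $\Pi$, the elements of $\mathfrak k$ are
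\begin{equation}
\begin{pmatrix}\alpha&\beta\\0&X\end{pmatrix},
\end{equation}
where by (\ref{onto}) the row $\beta$ and the $2\times2$ matrix $X$ are arbitrary. If $\alpha$ were also arbitrary, $\mathcal F$ would amount to a line field. It would be preserved by compactly supported fields along that line, which is again excluded. So $\alpha=\alpha_1(\beta)+\alpha_2(X)$ with linear $\alpha_1$ and $\alpha_2$.

Commutators have $\alpha=0$. The commutator of an element with $X=0$ and one with $\beta=0$ gives $\alpha_1\big(\beta(X-\alpha_2(X))\big)=0$. If $X$ is a rotation through a right angle, then $X-\alpha_2(X)$ is invertible, and hence $\alpha_1=0$. The commutator of two elements with $\beta=0$ gives $\alpha_2([X,X'])=0$. We conclude that $\alpha=s\,\tr X$, with a constant $s$ determined by $G$.

A bundle $\mathcal F$ with this group defines a line field transverse to all cuts, together with a non-zero vector along it that is a transverse density of weight $s$. The cuts are compact, so every integral curve meets every cut exactly once, and we can choose $x^A$ constant along the curves. The structure then reads $v(t,x)\,\partial_t\otimes|d^2x|^s$, and the new time coordinate $\int_0^tdt'/v$ sets $v=1$. A vector field preserves $\partial_t\otimes|d^2x|^s$ exactly when
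\begin{equation}
\partial_t\xi^A=0,\qquad\partial_t\xi^t=s\,\partial_A\xi^A .\label{det}
\end{equation}
The solutions of (\ref{det}) are (\ref{bs}), which finishes the proof. In terms of pairs $(f,Y)$ the Lie bracket is
\begin{equation}
\big[(f_1,Y_1),(f_2,Y_2)\big]=\big(Y_1^A\partial_Af_2-sf_2\,\partial_AY_1^A-(1\leftrightarrow2),\ [Y_1,Y_2]\big).\label{bracket}
\end{equation}

\section{Boundary conditions with maximal symmetry}

We now show that every $s$ occurs. For a real constant $\lambda$ define
\begin{equation}
W=\tfrac\lambda3\,\tr\kappa^3,\qquad\tilde T^i{}_j=T^i{}_j-W\delta^i_j,\qquad\tilde P^i{}_j=P^i{}_j-\lambda\big[(\kappa^2)^i{}_j-\tfrac13\delta^i_j\,\tr\kappa^2\big].
\end{equation}
Then $\vartheta=\tilde\vartheta+\delta(\sg\,W)$, where $\tilde\vartheta$ is (\ref{split}) with $\tilde T$ and $\tilde P$ in place of $T$ and $P$. Equations (\ref{ward}) and (\ref{charge}) keep their form when $T$ and $\vartheta$ are replaced by $\tilde T$ and $\tilde\vartheta$.

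We require $\partial_t$ to be timelike and write the boundary metric as
\begin{equation}
\gamma_{ij}dx^idx^j=-N^2(dt+b_Adx^A)^2+q_{AB}dx^Adx^B,\qquad u=N^{-1}\partial_t,\qquad q=\det q_{AB}.
\end{equation}
Fix a constant $\N_0>0$. The boundary conditions $\mathcal B_{s,\lambda}$ are
\begin{align}
\tilde P^i{}_j&=0,\label{bc1}\\
\tilde T^i{}_j&=\tfrac12\varepsilon\,(3u^iu_j+\delta^i_j)\quad\text{for some function }\varepsilon>0,\label{bc2}\\
\N&=\N_0\,\E^{(2s-1)/3},\qquad\text{where}\quad\N=Nq^{-1/4},\quad\E=\varepsilon\,q^{3/4}.\label{bc3}
\end{align}
They are algebraic and Weyl invariant. The source $\kappa$ is not fixed. One may also replace (\ref{bc1}) by $\kappa=0$ and put $W=0$; we denote this case by $\lambda=\infty$.

The identities for $\tr T$ and $T^{[ij]}$ leave twenty independent boundary functions, up to Weyl rescalings. Given (\ref{bc1}), they make $\tilde T$ symmetric and traceless. The three conditions therefore fix $5+4+1=10$ functions, the same number as the Dirichlet conditions.

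To compute the flux we use $u^iu^j\delta\gamma_{ij}=-2\delta\ln N$ and $\gamma^{ij}\delta\gamma_{ij}=2\delta\ln N+\delta\ln q$. Conditions (\ref{bc1}) and (\ref{bc2}) give
\begin{equation}
\tilde\vartheta=-\varepsilon N\sqrt q\;\delta\big(\ln N-\tfrac14\ln q\big)=-\E\,\delta\N .\label{flux}
\end{equation}
Introduce
\begin{equation}
w=\tfrac32\N\E,\qquad
m=\begin{cases}\dfrac{3\N_0}{2(1+s)}\,\E^{2(1+s)/3},&s\neq-1,\\[2mm]\N_0\ln\E,&s=-1,\end{cases}\qquad
c=\begin{cases}0,&s\neq-1,\\ \frac32\N_0,&s=-1.\end{cases}
\end{equation}
By (\ref{bc3}) these satisfy
\begin{equation}
dm=\N\,d\E,\qquad\E\,d\N=\tfrac13(2s-1)\,dm,\qquad w=(1+s)m+c.\label{rel}
\end{equation}
Hence $\vartheta=\delta\ell$ with $\ell=\sg\,W+m-\N\E$, and the conditions are conservative.

We turn to the symmetries. Condition (\ref{bc1}) is covariant. In (\ref{bc2}) the line of $\partial_t$ is the only timelike eigendirection of $\tilde T$, so this condition is preserved exactly by the maps $t'=t'(t,x)$, $x'=x'(x)$. Under such a map $N$ is multiplied by $\partial t'/\partial t$, the area $\sqrt q$ is multiplied by the Jacobian $J$ of $x'(x)$, and $\varepsilon$ is a scalar. The quantity $\N\E^{(1-2s)/3}$ is thus multiplied by $J^{-s}\,\partial t'/\partial t$. It follows that the symmetries are
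\begin{equation}
t'=J(x)^s\,t+f(x),\qquad x'=x'(x),\label{group}
\end{equation}
and that $\mathfrak g=\bs$.

The density $\T^i{}_j=\sg\,\tilde T^i{}_j$ has the components
\begin{equation}
\T^t{}_t=-\tfrac23w,\qquad\T^t{}_A=-w\,b_A,\qquad\T^A{}_t=0,\qquad\T^A{}_B=\tfrac13w\,\delta^A_B.\label{comp}
\end{equation}
For $\xi=\partial_j$ the Ward identity and (\ref{flux}) give $\partial_i\T^i{}_j=-\E\,\partial_j\N$. With (\ref{rel}) its components reduce to $\partial_tm=0$ and $\partial_t(wb_A)=s\,\partial_Am$. Therefore
\begin{equation}
m=m(x),\qquad w\,b_A=p_A(x)+s\,t\,\partial_Am .\label{evol}
\end{equation}
The integrand of (\ref{charge}) is $\xi^t\big(\delta(\N\E)-\E\delta\N\big)+Y^A\delta(wb_A)=\xi^t\delta m+Y^A\delta(wb_A)$. After we insert (\ref{bs}) and (\ref{evol}), the terms with explicit $t$ form the divergence $s\,t\,\partial_A(Y^A\delta m)$. The charges are thus
\begin{equation}
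H_{(f,Y)}=\oint d^2x\,\big(f\,m+Y^Ap_A\big),\label{Hfinal}
\end{equation}
which is manifestly finite and independent of time. No step requires the cuts to be spacelike.

To find their algebra we evaluate the transformations at $t=0$. We have $\delta\E=Y^A\partial_A\E+\frac32\E\,\partial_AY^A$, while $p_A=-\T^t{}_A$ and
\begin{equation}
\delta\T^i{}_j=\partial_k(\xi^k\T^i{}_j)-\T^k{}_j\partial_k\xi^i+\T^i{}_k\partial_j\xi^k .
\end{equation}
With (\ref{comp}) and (\ref{evol}) this gives
\begin{align}
\delta m&=Y^A\partial_Am+w\,\partial_AY^A,\label{dm}\\
\delta p_A&=\partial_B(Y^Bp_A)+p_B\,\partial_AY^B+sf\,\partial_Am+w\,\partial_Af .\label{dp}
\end{align}
We insert these in (\ref{Hfinal}), use $w=(1+s)m+c$ and integrate by parts. Comparison with (\ref{bracket}) yields
\begin{equation}
\{H_{\xi_1},H_{\xi_2}\}=H_{[\xi_1,\xi_2]}+c\oint d^2x\,\big(f_1\,\partial_AY_2^A-f_2\,\partial_AY_1^A\big).\label{algebra}
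\end{equation}

The central term is present only for $s=-1$, and there it cannot be absorbed in the charges. The bracket of $(0,Y)$ with $(f,0)$ is $(\partial_A(fY^A),0)$, the same as the bracket of $(0,fY)$ with $(1,0)$. A removable central term would take equal values on these two pairs. However, its values are $-c\oint f\,\partial_AY^A$ and zero. This term is the two dimensional analogue of the mixed cocycle of the twisted Heisenberg-Virasoro algebra \cite{ADKP}.

It remains to show that no generator is trivial. The next section gives families of solutions on which $\E$ is constant on the sphere and ranges over an open interval. The maps (\ref{group}) act on $\E^{2/3}d^2x$ as on an area form. By Moser's theorem, any two area forms on $S^2$ with the same total area are related by a diffeomorphism \cite{Moser}. The orbits of such a family therefore realise an open set of smooth functions $\E(x)$.

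Suppose now that $(f,Y)$ is trivial. Varying its charge with $(f_2,0)$, we find from (\ref{dp})
\begin{equation}
0=-\oint f_2\,\big(Y^A\partial_Am+w\,\partial_AY^A\big)=-\tfrac32\oint f_2\,\N\E^{1/3}\,\partial_A\big(\E^{2/3}Y^A\big)
\end{equation}
for all $f_2$. So $\partial_A(\E^{2/3}Y^A)=0$ for an open set of functions $\E$, which forces $Y=0$. Then $\oint f\,\delta m=0$ for all $\delta m$, and $f=0$. Finally, on each cut the restriction $(f,Y)\mapsto(f+st\,\partial_AY^A,Y)$ is a bijection.

\emph{For every real $s$ and every $\lambda$, the conditions $\mathcal B_{s,\lambda}$ are conservative and their ASA is the maximal algebra $\bs$. Its charges are (\ref{Hfinal}), and they obey (\ref{algebra}).}

For $s=1/2$ this is the generalised BMS algebra, and condition (\ref{bc3}) is simply $\N=\N_0$. In that case the requirement $\varepsilon>0$ can be dropped without changing the result, so that AdS$_4$ itself belongs to the phase space.

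\section{Examples}

The first example consists of Einstein metrics. We use the following theorem \cite{FGbook,Kich}. Given an analytic metric $\gamma^{(0)}$ in three dimensions, of any signature, and an analytic symmetric tensor $\gamma^{(3)}$ that is traceless and divergence free, there is near the boundary an Einstein metric of the form (\ref{FG}), with $\omega=0$ and
\begin{equation}
\gamma=\gamma^{(0)}+\rho^2\gamma^{(2)}+\rho^3\gamma^{(3)}+\dots
\end{equation}
Here $-\gamma^{(2)}$ is the Schouten tensor of $\gamma^{(0)}$. The metric is Bach flat, and $K$, $E$ and $B$ vanish on $\I$. By the Gauss equation, $E$ is the traceless part of $-\frac12(\partial_\rho K_{ij}+R_{ij}[\gamma]-K_{ij}\tr K)$. Equation (\ref{Texp}) then gives $T=-2\partial_\rho E=3\gamma^{(3)}$. Since $\kappa=P=0$, condition (\ref{bc1}) holds for every $\lambda$.

Choose any analytic $\E(x)>0$, $p_A(x)$ and positive definite $q_{AB}(t,x)$. Define $N$ and $\varepsilon$ by (\ref{bc3}), $b_A$ by (\ref{evol}), and $T$ by (\ref{bc2}). The equations $\partial_i\T^i{}_j=-\E\partial_j\N$ are then satisfied, and they say that $D_iT^i{}_j=0$. The theorem provides a solution in $\mathcal B_{s,\lambda}$, defined in a neighbourhood of all of $\I$. Thus $\E$ and $p_A$ take arbitrary analytic values, and the conformal class of $q_{AB}(t,x)$ still contains two free functions of three variables.

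Schwarzschild-AdS has $\varepsilon=4M$ and satisfies (\ref{bc3}) after a constant rescaling of $t$. For $M>0$ it is a family of the kind used in section seven, for every $s$ and $\lambda$. The stress tensor of Kerr-AdS also has the form (\ref{bc2}) \cite{MPPPS}, and an angle dependent rescaling of $t$ achieves (\ref{bc3}).

Renormalised Einstein gravity obeys (\ref{ward}) and (\ref{charge}) with $\kappa=P=0$ and $T$ proportional to $\gamma^{(3)}$ \cite{CFR2}. Sections six and seven used only these identities, conformal covariance and the family just given. Their results therefore hold in Einstein gravity with negative cosmological constant as well.

The second example is the MKR solution, which has $\kappa\neq0$. With $\Lambda=-3$ and $z=1/r$,
\begin{equation}
\bar g=\frac{dz^2}{F}-F\,dt^2+d\Omega^2_{S^2},\qquad F=1+2az+\nu z^2-2Mz^3,\qquad\nu=\sqrt{1-12aM},
\end{equation}
and $d\rho=dz/\sqrt F$. This is a product of two surfaces with curvatures $-F''/2$ and $1$. With $\Xi=\mathrm{diag}(1,-\frac12,-\frac12)$ it has $B=0$ and $E^i{}_j=\frac13(1-\nu+6Mz)\,\Xi^i{}_j$. On the boundary $K^i{}_j=\mathrm{diag}(a,0,0)$, and (\ref{Texp}) gives
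\begin{equation}
\kappa=\tfrac23a\,\Xi,\qquad P=\tfrac23(1-\nu)\,\Xi,\qquad T^t{}_t=-4M+\tfrac23a(1-\nu),\qquad T^A{}_B=2M\delta^A_B .
\end{equation}
As a check, for $\ell=0$ and $\alpha_{CG}=1/64\pi$ the energy (\ref{H}) is $M-a(1-\nu)/6$, the value found in \cite{GILM}.

The traceless part of $\kappa^2$ is $\frac29a^2\Xi$, so (\ref{bc1}) becomes $1-\nu=\lambda a^2/3$. Every MKR solution with $a\neq0$ satisfies this for exactly one $\lambda$. Then $W=2\lambda a^3/27$ and $M=\lambda a(6-\lambda a^2)/108$, and (\ref{bc2}) holds with
\begin{equation}
\varepsilon=4M-2W=\frac{\lambda a}{27}\big[6-(\lambda+4)a^2\big].
\end{equation}
For finite $\lambda\neq0$ and small $a$ with $\lambda a>0$, the function $\varepsilon(a)$ is positive and strictly monotonic. After a constant rescaling of $t$ these black holes lie in $\mathcal B_{s,\lambda}$, and they form a family of the kind used in section seven. Every non-zero generator of $\bs$ therefore has a non-trivial charge already on solutions with $\gamma^{(1)}\neq0$. Under the Dirichlet conditions the same black holes have the ASA $\mathbb R\oplus\mathfrak{so}(3)$ \cite{Lovrekovic}.

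\section{Conclusion and Outlook}

We have extended the finiteness and conservation of the canonical charges of CG from the Dirichlet conditions to all conservative boundary conditions. The ASA is bounded by three functions on the sphere. Among algebraic conditions the bound is reached exactly by the algebras $\bs$, each of which is compatible with a non-zero $\gamma^{(1)}$. For such a source the largest algebra known before had dimension five. In Einstein gravity the same construction enlarges the flux-free algebra of \cite{CFR1} to one with all supertranslations and all superrotations. The price is a fluctuating boundary metric and a preferred time direction, so that $\mathfrak{so}(3,2)$ no longer acts as the boundary conformal algebra.

The bound concerns the symplectic form (\ref{Omega}) and diffeomorphisms tangent to $\I$. Boundary actions with tangential derivatives can change the corner term and are not covered. We have not proved that the initial boundary value problem for $\mathcal B_{s,\lambda}$ is well posed, and the general solutions of section eight are constructed only near the boundary. These questions, and the role of the central term at $s=-1$ in black hole thermodynamics, remain open.

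\end{document}
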